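\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Sw}{\mathcal S}
\newcommand{\A}{\mathfrak A}

\begin{document}

\title{Unitary Umbral Calculus and Global Symmetries of the Discrete
Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a discretization of the Heisenberg algebra that is local, unitary
and accurate to any prescribed order. For every $d\geq 2$ and every $\nu$ there
is a unitary map of $L^2(\R^d)$ onto $\ell^2(\Z^d)$ that differs from sampling
with step $\sigma$ by $O(\sigma^\nu)$ and takes the coordinates and momenta into
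Hermitian difference operators whose range does not depend on $\sigma$. On the
lattice $\Z$ no such map exists. For polynomial potentials bounded below we
obtain convergent difference Schr\"odinger equations with a unitary evolution
and no spurious tempered solutions, on which the symmetry group acts globally.
Spectra, superintegrability and exact solvability are preserved. We also obtain
a difference equation on the cubic lattice with the bound state energies and the
$SO(4)$ symmetry of the hydrogen atom.
\end{abstract}

PACS num. 02.20.--a, 02.30.Ik, 02.30.Ks, 03.65.--w.

\section{Introduction}

Many authors have asked how much of the symmetry of a quantum system can survive
on a lattice. Umbral calculus \cite{Rota} gives a general answer at the
algebraic level. One replaces $\partial_x$ by a shift--invariant difference
operator $\Delta$, and $x$ by an operator $x\beta$ such that
$[\Delta,x\beta]=1$. All consequences of the Heisenberg relations then remain
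true \cite{ST,DMS,GS}. Levi, Tempesta and Winternitz \cite{LTW} applied this
correspondence to the Schr\"odinger equation. They proved that the discrete
equation admits a Lie algebra of symmetries isomorphic to the continuous one
(Theorem 3.2 of \cite{LTW}), and that superintegrability and exact solvability
carry over.

These results do not yet define a quantum theory. The operators need not be
Hermitian, and $\beta$ usually involves infinitely many lattice points. The
series that represent solutions may diverge, and further solutions without a
continuous limit appear. Above all, the symmetry algebra is not integrated to a
group. Dimakis, M\"uller-Hoissen and Striker \cite{DMS} asked whether the lattice
coordinates and momenta can be self--adjoint and the umbral map a unitary
equivalence. They found that the map is not one for the symmetric derivative.
Unitarity, convergence and the determination of spectra are listed as open
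problems in \cite{LTW2}.

Hermitian models have since been built for individual systems. Superintegrable
oscillators on a triangle or a quadrant were obtained from Krawtchouk, Meixner
and Charlier polynomials \cite{MPVZ,GGLV,GMVY,IX}. Finite versions of the first
two Smorodinsky--Winternitz systems were found recently \cite{CV,BCV}, with
symmetry algebras whose structure functions depend on the size of the lattice.
In these works the continuous limit is taken at leading order. For the Coulomb
problem, exactly solvable discretizations of the radial equation are known
\cite{Lor,Aun}. Exact continuous symmetries can also be kept by using derivatives
of infinite range \cite{LKM} or, in field theory, infinitely many states at each
site \cite{SS}.

The purpose of this article is to obtain all the desired properties from a single
correspondence, for scalar functions on a full cubic lattice. We give up the
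shift invariance of $\Delta$, which cannot be kept. We show that in any dimension
$d\geq2$ the correspondence can then be unitary, of finite range, and accurate to
any order in the lattice spacing (Theorem \ref{exist}). On the lattice $\Z$ this
is impossible (Theorem \ref{nogo}). The Lie algebra isomorphism of \cite{LTW} is
thereby replaced by a unitary equivalence of group representations, with
difference operators as generators (Theorem \ref{evol}).

The construction has three ingredients. The first is the Charlier realization of
the Heisenberg algebra on a half line, which is known \cite{GMVY,GMVZ} and is of
first order. The second is a Lipschitz bijection that opens an orthant into the
whole lattice. The third is a sequence of polynomial shears that cancel the
errors order by order. The idea of approximating a formal automorphism by shears
is due to Anick \cite{Anick}; for symplectic maps and the Weyl algebra see
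\cite{KB}. A commutator argument in the spirit of Beals' criterion \cite{Beals}
then yields both the convergence and the obstruction on $\Z$.

\section{Unitary Umbral Calculus}

\subsection{General Theory}

We put $p_j=-i\partial_{x_j}$ and denote by $\A$ the algebra of polynomials in
$x_1,\dots,x_d,p_1,\dots,p_d$. Let
\[
b_j=\frac{x_j+ip_j}{\sqrt2},\qquad \mathcal N=\sum_j b_j^\dagger b_j,\qquad
\|f\|_s=\|(1+\mathcal N)^sf\|,\quad s\in\N=\{0,1,\dots\},
\]
and let $h_k$, $k\in\N^d$, be the normalized Hermite functions. The norms
$\|\cdot\|_s$ define the topology of the Schwartz space $\Sw$. The Hermite
expansion identifies $\Sw$ with the rapidly decreasing sequences and $\Sw'$ with
the polynomially bounded ones (\cite{RS}, Appendix to Section V.3). Throughout,
$C$ and $s'$ are constants that may change from line to line, but do not depend
on the lattice spacing $\sigma$ or on $f$.

For $m\in\Z^d$ we put $|m|=\max_j|m_j|$. A lattice function is called
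\emph{tempered} if it is polynomially bounded. The finitely supported functions
form a space $\mathcal D$ with basis $\delta_m$. Sampling is the map
\begin{equation}
(S_\sigma f)(m)=\sigma^{d/2}f(\sigma m).
\end{equation}

\begin{definition}
A difference operator of range at most $R$ is a matrix $A(m,m')$ that vanishes
for $|m-m'|>R$.
\end{definition}

\begin{definition}\label{def}
A unitary umbral correspondence of order $\nu$ and range $R$ is a family of
unitary maps $W=W_\sigma:L^2(\R^d)\to\ell^2(\Z^d)$, $0<\sigma\leq1$, with the
following properties.
\begin{enumerate}
\item[(i)] $W$ is a topological isomorphism of $\Sw$ onto the rapidly decreasing
lattice functions.
\item[(ii)] $X_j=Wx_jW^{-1}$ and $P_j=Wp_jW^{-1}$ are difference operators of
range at most $R$, for all $\sigma$.
\item[(iii)] For every $s$ there are $C$ and $s'$ such that
\begin{equation}\label{conv}
\|W^{-1}S_\sigma f-f\|_s\leq C\sigma^\nu\|f\|_{s'},\qquad f\in\Sw .
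\end{equation}
\end{enumerate}
\end{definition}

The operators $X_j$ and $iP_j$ take the place of $x_j\beta_j$ and $\Delta_j$. We
write $A^W=WAW^{-1}$.

\begin{theorem}\label{gen}
Let $W$ be a unitary umbral correspondence and $A\in\A$.
\begin{enumerate}
\item $W$ extends to a bijection of $\Sw'$ onto the tempered lattice functions.
On these, $A^W$ is the difference operator obtained from $A$ by the substitution
$x_j\to X_j$, $p_j\to P_j$. Its range is at most $R\deg A$, and the substitution
preserves products and adjoints.
\item If $A$ is essentially self--adjoint on $\Sw$, then $A^W$ is essentially
self--adjoint on $\mathcal D$, and the two closures are unitarily equivalent.
\item For $f\in\Sw$ we have
\begin{equation}\label{cons}
\|Wf-S_\sigma f\|+\|A^WS_\sigma f-S_\sigma Af\|\leq C\sigma^\nu\|f\|_{s'} .
\end{equation}
For $f\in\Sw'$ and $\phi\in\Sw$ we have
$\langle S_\sigma\phi,Wf\rangle=\langle\phi,f\rangle+O(\sigma^\nu)$.
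\end{enumerate}
\end{theorem}

\noindent{\bf Proof.} The functions $\chi_m=W^{-1}\delta_m$ lie in $\Sw$, and by
duality $(Wf)(m)=\langle\chi_m,f\rangle$ gives the required extension. By (ii),
$A^\dagger\chi_m$ is a finite combination of the $\chi_{m'}$ with
$|m-m'|\leq R\deg A$. This proves the first statement. By (i), $W^{-1}\mathcal D$
is dense in $\Sw$. Since $A$ is continuous on $\Sw$, its restrictions to these
two spaces have the same closure, and the second statement follows. Finally put
$J=W^{-1}S_\sigma$. Then
\[
S_\sigma-W=W(J-1),\qquad A^WS_\sigma-S_\sigma A=W\big(A(J-1)-(J-1)A\big),
\]
and $\langle S_\sigma\phi,Wf\rangle=\langle J\phi,f\rangle$. The third statement
follows from (\ref{conv}). {\bf QED}

\medskip
Two elementary identities will be needed. Let $J_{lk}$ be any matrix in the
Hermite basis, let $e_j$ be the unit vectors, and consider the commutators
$K^j=[b_j,J]$ and $\widetilde K^j=[b_j^\dagger,J]$, that is
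\[
K^j_{lk}=\sqrt{l_j+1}\,J_{l+e_j,k}-\sqrt{k_j}\,J_{l,k-e_j},\qquad
\widetilde K^j_{lk}=\sqrt{l_j}\,J_{l-e_j,k}-\sqrt{k_j+1}\,J_{l,k+e_j}.
\]
Direct substitution gives
\begin{align}
(l_j-k_j)J_{lk}&=\sqrt{l_j}\,K^j_{l-e_j,k}+\sqrt{k_j}\,\widetilde K^j_{l,k-e_j},
\label{off}\\
\sqrt{k_j+1}\,\big(J_{k+e_j,k+e_j}-J_{kk}\big)&=K^j_{k,k+e_j}.\label{diag}
\end{align}
Thus the commutators control $J$ up to a multiple of the identity.

\subsection{Construction of the Difference Operators}

\begin{lemma}\label{open}
For $d\geq2$ there are a bijection $\Phi:\N^d\to\Z^d$ and a constant $R_0$ such
that
\[
|\Phi(k)-\Phi(l)|\leq R_0|k-l|,\qquad |k|\leq R_0(1+|\Phi(k)|),
\]
and $\Phi(k)=k$ whenever $k_2\leq2k_1$.
\end{lemma}

\noindent{\bf Proof.} Define $F$ on $\N^2$ and $G$ on $\Z\times\N$ by
\[
F(u,v)=\begin{cases}
(u,v), & v\leq2u,\\
(3u-v,\,4u-v), & 2u\leq v\leq3u,\\
(3u-v,\,u), & v\geq3u,
\end{cases}
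\]
\[
G(u,v)=\begin{cases}
(u,v), & u\geq0,\\
(u,\,u+v+1), & -v-1\leq u\leq-1,\\
(-u-2v-3,\,u+v+1), & -2v-2\leq u\leq-v-2,\\
(-u-2v-3,\,-v-1), & u\leq-2v-3 .
\end{cases}
\]
Every piece is affine, with integer coefficients and determinant $1$. The pieces
of $F$ agree on their common rays. Their images are the cones
$\{0\leq v\leq2u\}$, $\{v\geq2u\geq0\}$ and $\{u\leq0\leq v\}$, so $F$ is a
bijection onto $\Z\times\N$. The images of the pieces of $G$ are the quadrants
\[
\{u\geq0,\,v\geq0\},\quad \{u<0,\,v\geq0\},\quad \{u<0,\,v<0\},\quad
\{u\geq0,\,v<0\},
\]
so $G$ is a bijection onto $\Z^2$.

Both maps are restrictions of continuous piecewise affine maps of convex sets.
For $G$ the break lines in the half plane $v\geq0$ are $u=-1$, $u=-v-3/2$ and
$u=-2v-2$. Hence both are Lipschitz. Their inverses have finitely many affine
pieces, and so grow at most linearly. Now apply $F$ to the coordinates $(1,2)$ of
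$\N^d$, and then $G$ to the coordinates $(1,2),(2,3),\dots,(d-1,d)$ in turn. The
composition is the required map. {\bf QED}

\begin{theorem}\label{exist}
For every $d\geq2$ and every integer $\nu\geq1$ there is a unitary umbral
correspondence of order $\nu$ on $\Z^d$. For $d=1$ the same is true on the half
lattice $\{m\geq-M\}$, where $M\sim1/(2\sigma^2)$.
\end{theorem}

\noindent{\bf Proof.} For $d=1$ we take $\Phi$ to be the identity of $\N$, and
the argument is unchanged. Until the last step we assume that
$\sigma=(2M)^{-1/2}$, with an integer $M\geq12$.

\smallskip
\emph{Step 1. A first realization.} Put $\mathbf 1=(1,\dots,1)$ and
$m(k)=\Phi(k)-M\mathbf 1$. Define a unitary map $W^0$ by
\[
W^0:\ h_k(x+\sigma^{-1}\mathbf 1)\longmapsto\delta_{m(k)} .
\]
For fixed $\sigma$ the numbers $1+|k|$ and $1+|m(k)|$ are comparable, so $W^0$
satisfies (i). The lowering operator of the shifted Hermite functions is
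$b_j+\sqrt M$. Therefore
\begin{equation}\label{first}
X^0_j=\frac{a_j+a_j^\dagger}{\sqrt2}-\frac1\sigma,\qquad
P^0_j=\frac{a_j-a_j^\dagger}{i\sqrt2},\qquad
a_j\delta_{m(k)}=\sqrt{k_j}\,\delta_{m(k-e_j)} .
\end{equation}
These operators have range at most $R_0$.

On the box $|m|\leq M/4$ the index $k=m+M\mathbf 1$ and its neighbours lie in the
region where $\Phi$ is the identity. There we have, dropping the index $j$,
\begin{equation}\label{box}
X^0=\frac{T\rho+\rho T^{-1}-2}{2\sigma},\qquad
P^0=\frac{T\rho-\rho T^{-1}}{2i\sigma},\qquad \rho=\sqrt{1+2\sigma x},
\end{equation}
where $x=\sigma m$ and $Tu(m)=u(m+1)$.

\smallskip
\emph{Step 2. Symbols.} Let $|u|_s=\|(1+|\sigma m|)^su\|$. Comparison with an
integral gives $|S_\sigma f|_s\leq C\|f\|_{s'}$. We say that a family of
difference operators $A_\sigma$ has the \emph{symbol}
$\sum_{\mu\geq0}\sigma^\mu A_\mu$, with $A_\mu\in\A$, if for some fixed $g$ and
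all $s,q$
\begin{equation}\label{symb}
|A_\sigma u|_s\leq C\sigma^{-g}|u|_{s+g},\qquad
\Big|A_\sigma S_\sigma f-S_\sigma\sum_{\mu<q}\sigma^\mu A_\mu f\Big|_s
\leq C\sigma^q\|f\|_{s'} .
\end{equation}
Symbols add and multiply. Indeed, in a product we expand the right factor to
order $q+g$, use the first bound for the left factor on the remainder, and use
the second bound on each of the other terms.

Let $\hat x$, $\hat p$ be the formal series obtained from (\ref{box}) by
expanding $T=e^{i\sigma p}$ and $\rho$ in powers of $\sigma$. We claim that they
are symbols of $X^0$, $P^0$. By Lemma \ref{open},
$\sqrt{k_j+1}\leq C\sigma^{-1}(1+|\sigma m(k)|)$, and this gives the first bound
with $g=1$. In the box we have $|2\sigma x|\leq1/4$. Taylor's formula then bounds
the remainder in the second estimate by $C\sigma^{q+d/2}(1+|x|)^{q+1}$ times the
largest derivative of $f$ of order at most $q+1$ within distance $\sigma$ of $x$.
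This has the required weighted norm. Outside the box we have
$|\sigma m|>1/(8\sigma)$. The restriction of any function $u$ to that region thus
has $|\cdot|_s$--norm at most $(8\sigma)^{q+1}|u|_{s+q+1}$, so both terms in the
second estimate are $O(\sigma^q)$ there. The claim follows.

The coefficients of $\hat x$ and $\hat p$ are Hermitian. The identity
$[T\rho,\rho T^{-1}]=2\sigma^2$ shows that $[\hat x,\hat p]=i$. The first terms
are
\begin{equation}\label{err}
\hat x=x+\frac\sigma2(1-x^2-p^2)+\dots,\qquad
\hat p=p+\frac\sigma2(xp+px)+\dots .
\end{equation}

\smallskip
\emph{Step 3. Shears.} Let $z=\alpha_1x+\alpha_2p$ and
$U=\exp(ic\sigma^\mu z^\gamma)$, with real $c,\alpha_1,\alpha_2$ and integers
$\mu,\gamma\geq1$. A fractional Fourier transform takes $z$ into a multiple of
$x$. Hence $U$ is unitary and is an automorphism of $\Sw$. Replacing $W$ by
$WU^{-1}$ preserves (i) and changes the lattice operators as follows:
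\begin{equation}\label{shear}
X\to X-c\gamma\alpha_2\sigma^\mu Z^{\gamma-1},\qquad
P\to P+c\gamma\alpha_1\sigma^\mu Z^{\gamma-1},\qquad Z=\alpha_1X+\alpha_2P .
\end{equation}
The new operators again have a range bounded independently of $\sigma$. Their
symbols are obtained by the same substitution, and so remain Hermitian and
canonical.

Suppose that the current symbols are $x+\sigma^\mu A+\dots$ and
$p+\sigma^\mu B+\dots$. We identify $A$ and $B$ with real polynomials in $(x,p)$
by Weyl ordering. At order $\sigma^\mu$ the commutation relation reads
\[
0=[A,p]+[x,B]=i(\partial_xA+\partial_pB).
\]
So $A=\partial_p\Gamma$ and $B=-\partial_x\Gamma$ for a real polynomial $\Gamma$
without constant term. Powers of real linear forms span the real polynomials, and
we can write $\Gamma$ as a finite sum of terms $c(\alpha_1x+\alpha_2p)^\gamma$.
Weyl ordering takes a power of a linear form into the same power of the
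corresponding operator. If we perform the shear (\ref{shear}) for each term in
turn, lower orders are unaffected and the terms of order $\sigma^\mu$ change by
$-\partial_p\Gamma$ and $\partial_x\Gamma$. They therefore cancel.

We do this for $\mu=1,\dots,\nu-1$ and for each of the $d$ coordinates. The
number and the degrees of the shears do not depend on $\sigma$. We obtain a map
$W$ satisfying (i) and (ii), for which $X_j$ and $P_j$ have the symbols
$x_j+O(\sigma^\nu)$ and $p_j+O(\sigma^\nu)$. Since symbols multiply,
\begin{equation}\label{cons2}
\|A^WS_\sigma f-S_\sigma Af\|\leq C\sigma^\nu\|f\|_{s'}\qquad\text{for every }A\in\A .
\end{equation}

\smallskip
\emph{Step 4. Convergence.} The map $J=W^{-1}S_\sigma$ is continuous on $\Sw$.
Let $y$ be $b_j$ or $b_j^\dagger$, and let $\Omega=(1+\mathcal N)^s\in\A$. By
(\ref{cons2}),
\[
\|[y,J]f\|_s\leq\|(\Omega y)^WS_\sigma f-S_\sigma\Omega yf\|
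+\|\Omega^WS_\sigma yf-S_\sigma\Omega yf\|\leq C\sigma^\nu\|f\|_{s'} .
\]
Taking $f=h_k$, we find that for every $s$
\[
|K^j_{lk}|+|\widetilde K^j_{lk}|\leq C\sigma^\nu(1+|l|)^{-s}(1+|k|)^{s'} .
\]
For $l\neq k$ we use (\ref{off}) with an index $j$ such that $l_j\neq k_j$. For
$l=k$ we sum (\ref{diag}) along a monotone path from $0$ to $k$. In both cases we
get, for every $s$ and a new $s'$,
\[
|J_{lk}-J_{00}\delta_{lk}|\leq C\sigma^\nu(1+|l|)^{-s}(1+|k|)^{s'} .
\]
Summing over the Hermite expansion of $f$ gives
$\|Jf-J_{00}f\|_s\leq C\sigma^\nu\|f\|_{s'}$ for every $s$. By the Poisson
summation formula, $\|Jh_0\|=\|S_\sigma h_0\|=1+O(\sigma^\nu)$. Hence
$|J_{00}|=1+O(\sigma^\nu)$. We multiply $W$ by a constant phase so that
$J_{00}\geq0$. This does not change $X_j$ or $P_j$, and (\ref{conv}) follows.

\smallskip
\emph{Step 5. Arbitrary spacing.} For $0<\sigma\leq1$ put
$M=\max(12,\lceil1/(2\sigma^2)\rceil)$, $\sigma_0=(2M)^{-1/2}$ and
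$\lambda=\sigma/\sigma_0\in[1,5]$. Let $D_\lambda f(x)=\lambda^{d/2}f(\lambda x)$,
so that $S_\sigma=S_{\sigma_0}D_\lambda$. The maps $D_\lambda^{\pm1}$ are
uniformly continuous in $\lambda\in[1,5]$ as operators on $\Sw$, in the sense
that $\|D_\lambda^{\pm1}f\|_s\leq C\|f\|_{s'}$, and they only rescale $x_j$ and
$p_j$. Hence $W_\sigma=W_{\sigma_0}D_\lambda$ satisfies (i)--(iii). {\bf QED}

\medskip
\noindent{\bf Example 2.1.} For the errors (\ref{err}) we have
\[
\Gamma=\frac p2-\frac{x^2p}2-\frac{p^3}6=\frac p2-\frac{(p+x)^3}{12}-\frac{(p-x)^3}{12}.
\]
A second order pair is therefore obtained from (\ref{first}) by putting
\[
X^1=X^0-\frac\sigma2+\frac\sigma4Z_+^2,\qquad P^1=P^0-\frac\sigma4Z_+^2,\qquad
Z_+=P^0+X^0-\frac\sigma2,
\]
\[
X=X^1+\frac\sigma4Z_-^2,\qquad P=P^1+\frac\sigma4Z_-^2,\qquad Z_-=P^1-X^1 .
\]
Inside the box, away from its boundary, $X$ and $P$ are nine--point operators.

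\subsection{Obstructions}

The restriction $d\geq2$ in Theorem \ref{exist} is necessary, even if no
continuous limit is required.

\begin{theorem}\label{nogo}
Let $X$ and $P$ be Hermitian difference operators on $\Z$, both essentially
self--adjoint on $\mathcal D$. Then no unitary map of $L^2(\R)$ onto $\ell^2(\Z)$
takes $x$ and $p$ into their closures. In particular, there is no unitary umbral
correspondence on $\Z$.
\end{theorem}

\noindent{\bf Proof.} Suppose that such a map exists, and use it to identify the
two spaces. Since $\mathcal D$ is invariant under $X$ and $P$, each $\delta_m$ is
in the domain of every monomial in $x$ and $p$. Hence $\delta_m\in\Sw$.

Let $\Pi$ be the projection onto the sites $m\geq0$. The matrices $[X,\Pi]$ and
$[P,\Pi]$ have finitely many nonzero entries. The identity
\[
\langle xu,\Pi v\rangle-\langle u,\Pi xv\rangle=\langle u,[X,\Pi]v\rangle
\]
holds for $u,v\in\mathcal D$. It extends to the domain of $x$, because
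$\mathcal D$ is a core. The same holds for $p$. Now put
$J_{lk}=\langle h_l,\Pi h_k\rangle$. It follows that $K_{lk}$ and
$\widetilde K_{lk}$ are finite linear combinations of products
$\langle h_l,\delta_m\rangle\langle\delta_{m'},h_k\rangle$. They thus decrease
rapidly in $l$ and $k$.

By (\ref{off}) the off--diagonal part of $J$ is a Hilbert--Schmidt matrix. By
(\ref{diag}) the entries $J_{kk}$ converge to a number $c$. Hence $\Pi-c$ is
compact. But $1-c$ and $-c$ are both eigenvalues of $\Pi-c$ of infinite
multiplicity, which is a contradiction. The last statement follows from part 2 of
Theorem \ref{gen}. {\bf QED}

\medskip
\noindent{\bf Comments.}
\begin{enumerate}
\item If the closures of such $X$ and $P$ satisfy the Weyl relations, then by the
Stone--von Neumann theorem they contain at least two copies of the Schr\"odinger
representation. Two copies are attained by placing one half lattice realization
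on each half of $\Z$. This resembles fermion doubling \cite{NN}, but no
translation invariance is assumed here, and the obstruction disappears for
$d\geq2$.

\item Shift invariance must be abandoned. A difference operator with constant
coefficients is bounded, whereas $p_j$ is not. This is the obstruction met in
\cite{DMS}.

\item The range must grow with the order: $R\geq\nu/2$. To see this, take
$f=e^{-x^2}x_1\prod_{j=1}^R(x_1^2-j^2\sigma^2)$, which stays bounded in $\Sw$. On
the hyperplane $m_1=0$ the function $P_1S_\sigma f$ vanishes, while the norm of
$S_\sigma p_1f$ there is of exact order $\sigma^{2R+1/2}$. So (\ref{cons}) forces
$\nu\leq2R$.
\end{enumerate}

\section{Discretization of the Time Dependent Schr\"odinger Equation Preserving
its Symmetry Group}

We consider the equation
\begin{equation}\label{sch}
L\Psi=0,\qquad L=i\partial_t-H,\qquad H=\frac12\sum_{j=1}^np_j^2+V .
\end{equation}
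Time can be discretized in two ways. The first treats it as one more coordinate,
as in \cite{LTW}. The second gives a unitary evolution.

\subsection{The Equation on a Space--Time Lattice}

Since $n+1\geq2$, Theorem \ref{exist} provides a correspondence $W$ of any order
$\nu$ for the variables $(t,x)$, in every space dimension $n\geq1$.

\begin{theorem}\label{st}
Let $V(x,t)$ be a real polynomial. Then $L^W$ is a Hermitian difference operator
on $\Z^{n+1}$ that approximates $L$ to order $\nu$. The map $W$ is a bijection
from the solutions of (\ref{sch}) in $\Sw'$ onto the tempered solutions of
$L^W\psi=0$. An operator $Y\in\A$ preserves the first solution space if and only
if the difference operator $Y^W$ preserves the second. Every group of linear
transformations of the first space acts, through $W$, on the second.
\end{theorem}

\noindent{\bf Proof.} By Theorem \ref{gen}, $W$ is a bijection of $\Sw'$ onto the
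tempered lattice functions, with $WL=L^WW$ and $WY=Y^WW$. The order of
approximation is given by (\ref{cons}). {\bf QED}

\medskip
\noindent{\bf Comments.}
\begin{enumerate}
\item No formal series occur, and every tempered lattice solution is an umbral
one. The solutions do not decay in $t$, so here their convergence as $\sigma\to0$
is the weak convergence of Theorem \ref{gen}.

\item The proof applies to any linear equation with polynomial coefficients in at
least two variables. For instance, the Poincar\'e group acts unitarily on
$\ell^2(\Z^4)$. Its generators are Hermitian difference operators of range at
most $2R$, and they commute with the discrete Klein--Gordon operator. In
\cite{LTW2} only the Lie algebra was realized.
\end{enumerate}

\subsection{Unitary Evolution in Discrete Time}

Now let $W$ act on the space variables only, with $n\geq2$. (For $n=1$ everything
below holds on the half lattice.) Let $V(x)$ be a real polynomial bounded below,
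and put
\[
H_D=H^W=\frac12\sum_jP_j^2+V(X).
\]
The following fact is of a standard type, and we include a proof.

\begin{lemma}\label{res}
For nonreal $\lambda$, the operator $H-\lambda$ is an automorphism of $\Sw$ and of
$\Sw'$. In particular, $H$ is essentially self--adjoint on $\Sw$.
\end{lemma}

\noindent{\bf Proof.} Define $H$ by its quadratic form, and let
$u=(H-\lambda)^{-1}f$ with $f\in\Sw$. Let $w$ be a positive bounded function with
$|\nabla w|\leq\epsilon w$, $\epsilon\leq1$. Pairing the equation with $w^2u$
gives
\[
\tfrac12\|w\nabla u\|^2+\int(V-\lambda)|wu|^2dx
=\langle wu,wf\rangle-\langle u\nabla w,w\nabla u\rangle .
\]
The real part yields $\|w\nabla u\|\leq C(\|wu\|+\|wf\|)$, with $C$ independent of
$w$. The imaginary part yields
$|{\rm Im}\,\lambda|\,\|wu\|\leq\|wf\|+\epsilon\|w\nabla u\|$. For small
$\epsilon$ we conclude that $\|wu\|\leq C\|wf\|$. Take
$w=\min\{(s/\epsilon+|x|)^s,w_0\}$ and let $w_0\to\infty$. Then all polynomial
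multiples of $u$ are in $L^2$. The equation
$(1-\nabla^2)u=(1+2\lambda-2V)u+2f$ shows inductively that they are in every
Sobolev space, so $u\in\Sw$. Thus $H-\lambda$ is a continuous bijection of $\Sw$,
hence an automorphism. The statement for $\Sw'$ follows by duality. {\bf QED}

\medskip
For the time step $\tau$ we use the diagonal Pad\'e approximants of the
exponential. For $\kappa\geq1$ let
\[
Q(z)=\sum_{j=0}^\kappa\frac{(2\kappa-j)!\,\kappa!}{(2\kappa)!\,j!\,(\kappa-j)!}\,z^j .
\]
It is known that $Q(z)/Q(-z)=e^z+O(z^{2\kappa+1})$ and that all zeros of $Q$ have
negative real part (\cite{HW}, Sections IV.3 and IV.4). Our discrete
Schr\"odinger equation is
\begin{equation}\label{dsch}
Q(i\tau H_D)\,\psi(t+\tau)=Q(-i\tau H_D)\,\psi(t),\qquad t\in\tau\Z .
\end{equation}
It is a difference equation on $\Z^{n+1}$, with a range independent of $\sigma$
and $\tau$. By a solution we mean one that is tempered in space at each time. We
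put $\Lambda(E)=Q(-i\tau E)/Q(i\tau E)$.

\begin{theorem}\label{evol}
Equation (\ref{dsch}) has the following properties.
\begin{enumerate}
\item Every tempered $\psi(0)$ determines exactly one solution,
$\psi(t)=\Lambda(H_D)^{t/\tau}\psi(0)$. On $\ell^2(\Z^n)$ this evolution is
unitary.
\item Let $Y=\sum_{j=0}^{j_0}t^jY_j$, with $Y_j\in\A$, commute with $L$. There is a
difference operator $Y_D$ on $\Z^{n+1}$, with a range independent of $\sigma$ and
$\tau$, that takes the solution with initial value $\psi(0)$ into the solution
with initial value $Y_0^W\psi(0)$. On solutions, the operators $Y_D$ form an
algebra isomorphic to that of the operators $Y$.
\item Let a Lie group act unitarily on the initial values of (\ref{sch}). Then it
acts on the square summable solutions of (\ref{dsch}) by a unitarily equivalent
representation. If the closure of $Y_0$ on $\Sw$ generates a one--parameter
subgroup, then on the lattice this subgroup is generated by the closure of $Y_D$,
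defined on the solutions with $\psi(0)\in\mathcal D$.
\item Let $\Psi$ solve (\ref{sch}), with $\Psi(0),\Psi(t)\in\Sw$, and let
$\psi(0)=S_\sigma\Psi(0)$. Then
\[
\|\psi(t)-S_\sigma\Psi(t)\|\leq C\sigma^\nu\big(\|\Psi(0)\|_{s'}+\|\Psi(t)\|_{s'}\big)
+C|t|\,\tau^{2\kappa}\|H^{2\kappa+1}\Psi(0)\| .
\]
\end{enumerate}
\end{theorem}

\noindent{\bf Proof.} The polynomials $Q(\pm i\tau E)$ have no real zeros. By
Lemma \ref{res} and Theorem \ref{gen}, $Q(\pm i\tau H_D)$ are bijections of the
tempered lattice functions. Also $|\Lambda(E)|=1$ for real $E$. This proves
part 1.

The condition $[L,Y]=0$ means that
\begin{equation}\label{rec}
[H,Y_j]=i(j+1)Y_{j+1},\qquad Y_{j_0+1}=0 .
\end{equation}
In particular, $Y\mapsto Y_0$ is an injective algebra homomorphism. For a rational
function $f(E)$ without real poles, define an operator on $\Sw'$ by
\[
\Xi(f)=\sum_jY_j\,\big((i\partial_E)^jf\big)(H).
\]
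Clearly $\Xi(1)=Y_0$. The Leibniz rule and (\ref{rec}) give $\Xi(Ef)=H\,\Xi(f)$.
If $f=f_1/f_2$ with polynomials $f_1,f_2$, where $f_2$ has no real zeros, then
$f_2(H)\,\Xi(f)=\Xi(f_1)=f_1(H)Y_0$. By Lemma \ref{res},
\begin{equation}\label{xi}
\Xi(f)=f(H)Y_0 .
\end{equation}

We apply this to $f=\Lambda^{t/\tau}$. We have
$(i\partial_E)^j\Lambda^{t/\tau}=\Theta_j(t,E)\Lambda^{t/\tau}$, where
\[
\Theta_0=1,\qquad
\Theta_{j+1}=i\partial_E\Theta_j+\frac{it}\tau\frac{\Lambda'}\Lambda\,\Theta_j .
\]
So $\Theta_j$ is a polynomial in $t$, $E$, $1/Q(i\tau E)$ and $1/Q(-i\tau E)$. The
polynomials $Q(\pm i\tau E)$ have their zeros in opposite half planes. Hence
$uQ(i\tau E)+vQ(-i\tau E)=1$ for some polynomials $u,v$ in $\tau E$, and
\[
\frac1{Q(i\tau E)}=u+v\Lambda,\qquad \frac1{Q(-i\tau E)}=v+u\Lambda^{-1}.
\]
Thus $\Theta_j$ is a polynomial in $t,E,\Lambda,\Lambda^{-1}$, of degree
independent of $\tau$. In it we write the powers of $t$ on the left, and replace
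$E$ by $H_D$ and $\Lambda$ by the time shift $T_t$. The result is a difference
operator $\Theta_j^D$. On solutions $T_t$ acts as $\Lambda(H_D)$. So if we put
$Y_D=\sum_jY_j^W\Theta_j^D$, eq. (\ref{xi}) gives
\[
(Y_D\psi)(t)=\sum_jY_j^W\,\Theta_j(t,H_D)\,\Lambda(H_D)^{t/\tau}\psi(0)
=\Lambda(H_D)^{t/\tau}\,Y_0^W\psi(0).
\]
This proves part 2.

For part 3 we conjugate the representation by $W$ and let it act on $\psi(0)$. The
statement on generators follows from part 2 and from part 2 of Theorem \ref{gen}.

Finally, $|\Lambda(E)-e^{-i\tau E}|\leq C|\tau E|^{2\kappa+1}$ for all real $E$.
Hence $|\Lambda(E)^{t/\tau}-e^{-itE}|\leq C|t|\tau^{2\kappa}|E|^{2\kappa+1}$. The
difference $\psi(t)-S_\sigma\Psi(t)$ equals
\[
\Lambda(H_D)^{t/\tau}(S_\sigma-W)\Psi(0)
+W\big(\Lambda(H)^{t/\tau}-e^{-itH}\big)\Psi(0)+(W-S_\sigma)\Psi(t),
\]
and part 4 follows from (\ref{cons}) and the spectral theorem. {\bf QED}

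\medskip
\noindent{\bf Comments.}
\begin{enumerate}
\item Symmetry operators containing $\partial_t$ are covered, since
$i\partial_t=H$ on solutions. Symmetries that are not polynomial in $t$, such as
the ladder operators of the oscillator, still act by part 3. We do not claim that
their generators have finite range in discrete time.

\item If time is kept continuous, the point symmetries are local for every
potential. By Theorem 3.1 of \cite{LTW}, apart from the addition of solutions,
they are given by operators $i\theta(t)\partial_t+Y(t)$ with $Y(t)\in\A$ of degree
at most two. Conjugation by $W$ turns these into operators of range at most $2R$.
For a nonpolynomial potential, $WVW^{-1}$ itself need not have finite range.
\end{enumerate}

\subsection{Examples}

For $\kappa=1$, eq. (\ref{dsch}) is the Crank--Nicolson scheme. In this case
\[
i\partial_E\Lambda^{t/\tau}=\frac t{1+\tau^2E^2/4}\,\Lambda^{t/\tau}
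=t\beta_t\,\Lambda^{t/\tau},\qquad \beta_t=\frac{T_t+2+T_t^{-1}}4 .
\]
Iterating, we see that we can take $\Theta_j^D=(t\beta_t)^j$. So $Y_D$ is obtained
from $Y$ by the substitution $t\to t\beta_t$, $x\to X$, $p\to P$. In time this is
the usual umbral rule, for the delta operator
$\Delta_t=(2/\tau)(T_t-1)(T_t+1)^{-1}$.

For the free particle we obtain the symmetry operators
\[
P_j,\qquad B_j=X_j-t\beta_tP_j,\qquad L_{jk}=X_jP_k-X_kP_j,\qquad 1,
\]
\begin{equation}
H_D=\frac12\sum_jP_j^2,\qquad \frac12\sum_j(B_jP_j+P_jB_j),\qquad
\frac12\sum_jB_j^2 .
\end{equation}
All of them have finite range. At $t=0$ they are the images of the generators of
the standard unitary representation of a covering of the Schr\"odinger group
\cite{Nie}. Hence finite translations, rotations, boosts, dilations and special
conformal transformations all act unitarily on the lattice solutions. For a
central polynomial potential bounded below, the $L_{jk}$ commute with $H_D$ and
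generate a unitary representation of $SO(n)$ on $\ell^2(\Z^n)$.

\section{Discrete Superintegrable Systems}

A system in $n$ dimensions is integrable if it has $n$ commuting algebraically
independent integrals of motion, including $H$. It is superintegrable if it has
further independent integrals. We again let $W$ act on $n\geq2$ space variables.

\begin{theorem}\label{super}
\begin{enumerate}
\item If $H$ and its integrals $Y_1,\dots,Y_q$ belong to $\A$, then
$H^W,Y_1^W,\dots,Y_q^W$ are difference operators that satisfy exactly the same
polynomial relations. In particular, integrability, superintegrability and all
structure constants of the symmetry algebra are preserved for every $\sigma$.
\item Let $A$ be a differential operator of order $\gamma$ with rational
coefficients, and let $g(x)\neq0$ be a polynomial such that $gA\in\A$. A locally
integrable function $f\in\Sw'$ satisfies $Af=0$ on the set $\{g\neq0\}$ if and
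only if $\psi=Wf$ satisfies the difference equation
\begin{equation}\label{rat}
(g^{\gamma+2}A)^W\psi=0 .
\end{equation}
\end{enumerate}
\end{theorem}

\noindent{\bf Proof.} The first statement holds because $A\mapsto A^W$ is an
injective homomorphism. In the second, (\ref{rat}) is equivalent to
$g^{\gamma+1}(gA)f=0$, and this implies $Af=0$ where $g\neq0$. Conversely, if
$Af=0$ where $g\neq0$, then $(gA)f$ is a distribution of order at most $\gamma$
supported in $\{g=0\}$. On this set $g^{\gamma+1}$ vanishes together with its
derivatives up to order $\gamma$. Such a function annihilates such a distribution
(\cite{Hor}, Theorem 2.3.3). {\bf QED}

\medskip
The first part covers, for example, all oscillators with rational frequency
ratios. The second applies to the four superintegrable systems in the plane
\cite{FMSUW} that were discretized formally in \cite{LTW}. The two generalized
oscillators and their integrals are rational in Cartesian coordinates, and the two
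generalized Coulomb systems are rational in parabolic coordinates. In each case
the equations $(H-E)f=0$ and $(Y-\lambda)f=0$ become difference equations on
$\Z^2$. Their square summable solutions are exactly the images of the continuous
solutions that are square integrable in those coordinates. Any boundary conditions
at the poles must be imposed on $W^{-1}\psi$, as in the continuous problem. Unlike
in \cite{CV,BCV}, for singular potentials it is the equation (\ref{rat}), and not
the Hamiltonian itself, that is shown to have finite range.

\section{Exact Solvability and the Spectrum of the Discrete Coulomb System}

For any self--adjoint $H$, the operator $WHW^{-1}$ has the same spectrum, with the
same multiplicities. If $H$ preserves a flag of finite dimensional spaces of bound
states, then $WHW^{-1}$ preserves the image of this flag in $\ell^2(\Z^n)$. Exact
solvability in the sense of \cite{LTW} therefore holds for normalizable lattice
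wave functions, and no gauge factor has to be removed before discretizing.

The hydrogen atom $H=\frac12p^2-\zeta/r$, $\zeta>0$, in three Cartesian
coordinates is not covered by Theorem \ref{super}, since $r=|x|$ is not rational.
We eliminate $r$ by squaring, a device that goes back to Hylleraas \cite{Hyl}. For
$E<0$ put
\begin{equation}
A=\frac12p^2-E,\qquad B=x^2A-i\,x\cdot p-1 .
\end{equation}
Both operators are Hermitian elements of $\A$, and $B=rAr$ away from the origin.

\begin{theorem}\label{hyd}
Let $E<0$, and consider on $\Z^3$ the difference equation
\begin{equation}\label{dh}
B^WA^W\psi=\zeta^2\psi,\qquad \psi\in\ell^2,\quad \sum_jP_j^2\psi\in\ell^2 .
\end{equation}
Its solutions are exactly the images under $W$ of the eigenfunctions of $H$ with
eigenvalue $E$. Hence, for every $\sigma$, nonzero solutions exist if and only if
$E=-\zeta^2/(2N^2)$, $N=1,2,\dots$, and they then form a space of dimension $N^2$.
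On this space the difference operators
\begin{equation}\label{rl}
\mathbf L=X\times P,\qquad
\mathbf K=\frac1{\sqrt{-2E}}\Big(\frac12(P\times\mathbf L-\mathbf L\times P)-X\,A^W\Big)
\end{equation}
generate an irreducible unitary representation of $SO(4)$.
\end{theorem}

\noindent{\bf Proof.} By Theorem \ref{gen}, (\ref{dh}) says that $f=W^{-1}\psi$
lies in the Sobolev space $H^2(\R^3)$ and satisfies $BAf=\zeta^2f$ in $\Sw'$. We
show that this is equivalent to $Af=\zeta f/r$.

Suppose first that $f\in H^2$ and $Af=\zeta f/r$. For $\phi\in\Sw$ we have
$r\phi\in H^2$ and $B\phi=rA(r\phi)$. Therefore
\[
\langle B\phi,Af\rangle=\zeta\langle A(r\phi),f\rangle
=\zeta\langle r\phi,Af\rangle=\zeta^2\langle\phi,f\rangle ,
\]
that is, $BAf=\zeta^2f$.

Conversely, let $f\in H^2$ and $BAf=\zeta^2f$. Put $u=rAf/\zeta$. Then
$u/r\in L^2$, and $Au=\zeta f/r$ away from the origin. By Hardy's inequality
$f/r\in L^2$. So $u_0=A^{-1}(\zeta f/r)$ lies in $H^2$, and $u_0/r\in L^2$ as
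well. The function $w=u-u_0$ is tempered, and $Aw$ is supported at the origin.
Hence $w$ is a finite combination of derivatives of the Green function
$e^{-\sqrt{-2E}\,r}/r$. For $r>0$ it is then a finite sum of spherical harmonics,
and the radial factor of a harmonic of degree $l$ is either zero or of exact order
$r^{-l-1}$ at the origin. Since $w/r\in L^2$, all these factors vanish. Thus
$u=u_0\in H^2$ and
\[
Au=\zeta f/r,\qquad Af=\zeta u/r .
\]
It follows that $(A+\zeta/r)(f-u)=0$. The operator $A+\zeta/r$ is strictly
positive, so $u=f$ and $Af=\zeta f/r$.

On such an eigenfunction the term $\zeta x/r$ of the Runge--Lenz vector acts as
$xA$. So (\ref{rl}) are the images of the angular momentum and of the normalized
Runge--Lenz vector. The remaining statements are the classical description of the
bound states of hydrogen \cite{Pauli,Fock}. {\bf QED}

\section{Conclusions}

The umbral correspondence preserves commutation relations. We have shown that, in
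two or more dimensions, it can also preserve the Hilbert space, while remaining
local and approximating the continuous operators to any order. Self--adjointness,
spectra, solution spaces and finite symmetry transformations then pass to the
lattice together with the Lie algebra. This answers the question raised in
\cite{DMS}, affirmatively on $\Z^d$ for $d\geq2$ and negatively on $\Z$, within
the class of essentially self--adjoint operators of finite range.

The price is that the difference operators have variable coefficients, and that
the coordinate $X_j$ agrees with multiplication by $\sigma m_j$ only up to
$O(\sigma^\nu)$ on smooth states. Neither feature can be avoided, since $p_j$ is
unbounded and $x_j$ has no eigenvectors. Translations remain exact symmetries of
the free equation, but they are generated by the $P_j$ and are not lattice shifts.

Several questions remain open.
\begin{itemize}
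\item What is the smallest range of a correspondence of order $\nu$? We have the
lower bound $\nu/2$, while the range produced by the shears is much larger.
\item For singular potentials we obtained difference equations after clearing
denominators. It would be of interest to know which superintegrable systems of
this kind have a lattice Hamiltonian of finite range that is both unitarily
equivalent to the continuous one and accurate to high order.
\item One would like a discrete time evolution for which the symmetries that are
periodic in $t$ also have generators of finite range.
\end{itemize}

\end{document}
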